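\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Existential rank of sums of powers]{Existential rank of sums of powers\\ in function fields}
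\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over $\CC$, $\RR$, $\QQ_p$, or any other large field of characteristic $0$ and infinite transcendence degree. We show that for $n\ge 2$ and $N\ge 3(n+1)^5$ the set of sums of $n$ $N$-th powers in $K$ has no Diophantine definition with fewer than $n$ unknowns. This remains true if unknowns ranging over the constants are not counted. In particular, there is no bound on the number of non-constant unknowns needed to define the Diophantine subsets of $K$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the following question.

\begin{question}\label{q.main}
Let $K$ be a function field such as $\CC(t)$, $\RR(t)$ or $\QQ_p(t)$. How many unknowns does one need in order to say that an element of $K$ is a sum of $n$ $N$-th powers? Does some fixed number of unknowns suffice for all Diophantine subsets of $K$, if those ranging over the constants are not counted?
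\end{question}

The least number of unknowns in a definition of a Diophantine set $D$ is its \emph{existential rank} $\rk D$. We write $\rk^\circ D$ for the variant in which constant unknowns are free; see \S\ref{s.rank}. Existential rank was introduced by Daans, Dittmann and Fehm \cite{DDF}, who relate it to essential dimension, and independently by Pasten \cite{Pasten}.

Lower bounds over a given field are scarce. It is shown in \cite[Theorem 1.5]{DDF} that there exists a field in which the sums of $n$ squares have rank $n$ for every $n$. Over $\QQ$, on the other hand, the rank has recently been shown to be bounded \cite{rankQ}, as a consequence of work of Bhargava and Burungale \cite{BB}; see also \cite{three}.

Over $\CC(t)$ the rank is unbounded. Pasten \cite{Pasten} deduced this from a theorem of Koll\'ar \cite[Theorem 4]{Kollar}, by which the image in $K$ of the rational points of an $e$-dimensional variety has dimension either $\le e$ or $\infty$ over the constants. This dichotomy bounds $e$ from below only for sets of finite dimension over the constants, such as the polynomials of degree $<n$, for which $\rk^\circ=0$. It gives no lower bound for a set that contains all $N$-th powers, and so it answers neither part of Question~\ref{q.main}.

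Recall that a field $k$ is \emph{large} if every smooth $k$-curve with a rational point has infinitely many. Examples are $\CC$, $\RR$, $\QQ_p$ and $\QQ((x))$. Our main result is as follows.

\begin{theorem}\label{t.main}
Let $k$ be a large field of characteristic $0$ and infinite transcendence degree over $\QQ$. Let $K$ be the function field of a geometrically integral $k$-curve. Let $n\ge2$, $N\ge 3(n+1)^5$ and $a_1,\dots,a_n\in K^*$, and set
\begin{equation}\label{e.D}
D=\{a_1x_1^N+\dots+a_nx_n^N : x_1,\dots,x_n\in K\}.
\end{equation}
Then $\rk^\circ D=\rk D=n$.

Moreover, if $k$ is uncountable, then $D$ is not a countable union of Diophantine sets of rank $<n$.
\end{theorem}

This answers the second part of Question~\ref{q.main} in the negative, and the first part for $N\ge3(n+1)^5$. We do not determine the rank for all smaller $N$, and the method does not apply to $\QQ(t)$; see \S\ref{s.proof}.

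Over any field finitely generated over a perfect field, Diophantine sets of positive rank satisfy
\begin{equation}\label{e.DDF}
\rk(D'\cap D'')\le \rk D'+\rk D''-1;
\end{equation}
see \cite[Theorem 1.4]{DDF}. Our second result shows that over $K$ this inequality is sharp for every pair of ranks $\ge2$.

\begin{theorem}\label{t.product}
Let $D_1,\dots,D_r\subset K$ be sets as in Theorem~\ref{t.main}, with $n_1,\dots,n_r$ summands. Then $D=D_1\times\dots\times D_r$ satisfies
\[
\rk^\circ D=\rk D=n_1+\dots+n_r-r+1.
\]
\end{theorem}

The proofs have two ingredients. The first, Theorem~\ref{t.deform}, applies to arbitrary Diophantine sets. For $K=k(t)$ it says that a point in the image of an $e$-dimensional variety can be deformed in all directions of a space of the form $\sum_{i\le e}k[t]_{\le e_i}\,\xi_i$. This space contains every direction obtained by varying the transcendental coefficients of the point. The proof rests on the freeness of a generic rational curve \cite[II.3]{RC}. The idea of combining deformations of curves with the largeness of $k$ to study Diophantine sets is due to Koll\'ar \cite{Kollar}.

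The second ingredient, Proposition~\ref{p.ode}, says that every element of $D$ satisfies a linear differential equation of order $\le n$ with small coefficients. This is a Wronskian argument in the tradition of \cite{BM,Voloch}. Such equations have also been used for lower bounds in algebraic complexity \cite{KKPS}. We linearize the equation at a generic sum, and use the result to recover the number $n$ from the space of deformations.

\section{The existential rank of a Diophantine set}\label{s.rank}

From now on $k$ and $K$ are as in Theorem~\ref{t.main}, and $C$ is the smooth projective curve with function field $K$.

\begin{definition}
Let $D\subset K^r$. The \emph{existential rank} $\rk D$ is the least $m$ such that
\[
D=\{b\in K^r:\exists\, y\in K^m\ \varphi(b,y)\},
\]
where $\varphi$ is a Boolean combination of polynomial equations over $K$. We denote by $\rk^\circ D$ the least $m$ such that
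\begin{equation}\label{e.free}
D=\{b\in K^r:\exists\, c\in Z\ \ \exists\, y\in K^m\ \varphi(b,c,y)\}
\end{equation}
for such a $\varphi$, some $\mu\ge0$ and an arbitrary subset $Z\subset k^\mu$.
\end{definition}

Clearly $\rk^\circ D\le\rk D$.

\begin{example}
The polynomials of degree $<n$ in $k(t)$ are defined by the equation $b=c_0+\dots+c_{n-1}t^{n-1}$, with $c\in k^n$. Hence they form a set with $\rk^\circ=0$.
\end{example}

\begin{lemma}\label{l.present}
Let $m\ge1$, and suppose that $D\subset K^r$ is defined with $m$ unknowns by a formula with coefficients in a subfield $K_1\subset K$. Then $D=\pi(W(K))$, where $W$ is an affine $K_1$-scheme of finite type, $\dim W\le r+m-1$, and $\pi\colon W\to\Aff^r$ is a $K_1$-morphism.
\end{lemma}

\begin{proof}
The formula $\varphi$ defines a finite union of integral affine locally closed subschemes $W_i\subset\Aff^{r+m}$. If $\dim W_i=r+m$, then $W_i$ is open, and so is its image $U\subset\Aff^r$. Since $K$ is infinite, $W_i(K)$ maps onto $U(K)$. Replace each such $W_i$ by a finite affine open cover of $U$, and take the disjoint union.
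\end{proof}

\textbf{Notation.}
Choose $t\in K\smallsetminus k$ and a basis $\beta_1,\dots,\beta_\nu$ of $K$ over $k(t)$. Let $P_\infty$ be the polar divisor of $t$; it has degree $\nu$. We write $\cL(B)$ for the Riemann--Roch space of a divisor $B$, and set $L_m=\cL(mP_\infty)$.

Set $\partial=g\,\frac{d}{dt}$, where $0\neq g\in k[t]$ is chosen so that the vector field $\partial$ and the functions $\partial a_i/a_i$ are regular away from $P_\infty$. Choose $\gamma\ge0$ such that the polar divisor of $\partial$ is $\le\gamma P_\infty$. Then $\partial L_m\subset L_{m+\gamma+1}$.

The symbol $O(1)$ denotes a quantity bounded in terms of these choices and of the forms in \eqref{e.D} alone.

The \emph{coordinates} of $f\in K$ are the elements $f_l\in k(t)$ such that $f=\sum f_l\beta_l$. They are the traces $\operatorname{Tr}(f\beta_l^*)$, where $(\beta_l^*)$ is the dual basis, and the trace maps $L_m$ into $k[t]_{\le m}$. Hence there is a fixed non-zero polynomial $q_0$ with the following property:
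\begin{equation}\label{e.coord}
\text{if $f\in L_m$, then $f$ and $a_if$ have coordinates in } q_0^{-1}k[t]_{\le m+O(1)}.
\end{equation}

The \emph{height} $\hgt f$ is the degree of the morphism $(1:f_1:\dots:f_\nu)\colon\PP^1\to\PP^\nu$, that is, of the pullback of $\cO(1)$. The polar divisor of $f$ satisfies
\begin{equation}\label{e.height}
\deg\,(f)_\infty\le\nu\hgt f+O(1).
\end{equation}
Coordinates and heights are defined in the same way after an extension of the constant field.

Finally, $k_0\subset k$ will be a subfield over which $C$, $t$, $g$, the $\beta_l$ and the $a_i$ are defined, and such that $\trdeg_{k_0}k=\infty$. For $k_0\subset k_1\subset k$ we write $K_1=k_1(C)$. Every derivation $\delta\in\Der(k/k_1)$ extends uniquely to a $K_1$-linear derivation of $K$, which preserves each $L_m$.

\section{A deformation theorem}\label{s.deform}

Let $A$ be the local ring of $C_{k[[s]]}$ at the generic point of the special fiber. Its fraction field is $K'=k((s))(C)$, and $A/s^2A=K\oplus Ks$.

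\begin{theorem}\label{t.deform}
Let $k_0\subset k_1\subset k$. Let $W$ be an affine $K_1$-scheme of finite type and $\pi\colon W\to\Aff^r$ a $K_1$-morphism. Let $w\in W(K)$ and $b=(b_1,\dots,b_r)=\pi(w)$. Then there is a subspace
\[
T=\sum_{i=1}^{\rho}k[t]_{\le e_i}\,\xi_i\subset K^r,\qquad \rho\le\nu\dim W,
\]
with $\xi_i\in K^r$ and $e_i\ge0$, which has the following properties.
\begin{enumerate}[\upshape (a)]
\item $\delta b\in T$ for every $\delta\in\Der(k/k_1)$.
\item For every $\tau\in T$ there is a point $w'\in W(A)$ whose image $b'=\pi(w')$ satisfies $b'\equiv b+s\tau\pmod{s^2}$ and $\hgt b'_j=\hgt b_j$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $W$ in an affine space. Let $E\subset k(t)$ be the field generated over $k_1(t)$ by the coordinates of the entries of $w$. These coordinates define a point of the Weil restriction of $W$ to $k_1(t)$, so
\[
\rho:=\trdeg_{k_1(t)}E\le\nu\dim W.
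\]
The point $w$ is defined over the subring $E\otimes_{k_1(t)}K_1$ of $K$. In particular, the coordinates of each $b_j$ lie in $E$.

By resolution of singularities there is a smooth projective $k_1$-variety $X$ with function field $E$ such that $t\colon X\to\PP^1$ is a morphism, and so are the maps $\phi_j\colon X\to\PP^\nu$ given by $1$ and the coordinates of $b_j$. The inclusion $E\subset k(t)$ defines a dominant morphism $u\colon\PP^1_k\to X$, which we also view as a section of $X_k\to\PP^1_k$. Since $X_k$ is smooth over $k$, the map $X_k\to\PP^1_k$ is smooth along this section. Thus $\cN=u^*T_{X/\PP^1}$ is a vector bundle of rank $\rho$, with generic fiber
\[
\cN_\eta=\Der_{k_1(t)}(E,k(t)).
\]

We claim that $\cN_\eta$ is spanned by global sections. Each $\delta\in\Der(k/k_1)$ acts on the sheaf $\cO_{\PP^1_k}$ as an $\cO_{\PP^1_{k_1}}$-linear derivation. Composing with $u^*$, we obtain a global section of $\cN$ with generic value $\delta|_E$. In characteristic $0$ the map
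\[
\Omega_{E/k_1(t)}\otimes_Ek(t)\longrightarrow\Omega_{k(t)/k_1(t)}=\Omega_{k/k_1}\otimes_kk(t)
\]
is injective, and no non-zero element of the target is annihilated by all $\delta$. So the derivations $\delta|_E$ span $\cN_\eta$, as claimed.

It follows that $\cN\simeq\bigoplus_{i=1}^\rho\cO(e_i)$ with all $e_i\ge0$. Hence $H^1(\cN)=0$, and $H^0(\cN)=\bigoplus k[t]_{\le e_i}v_i$ for suitable sections $v_i$.

Every $v\in\cN_\eta$ extends to a $K_1$-linear derivation $E\otimes_{k_1(t)}K_1\to K$, and $v\mapsto v(b)$ is a $k(t)$-linear map $\cN_\eta\to K^r$. Set $\xi_i=v_i(b)$. Then $T$ is the image of $H^0(\cN)$, and (a) follows.

To prove (b), write $\tau=v(b)$ with $v\in H^0(\cN)$. Since $H^1(\cN)=0$, the scheme of sections of $X_k\to\PP^1_k$ is smooth at $u$, with tangent space $H^0(\cN)$; see \cite[I.2]{RC}. So $u$ extends to a section $u'$ over $k[[s]]$ whose first order term is $v$.

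The morphism $u'\colon\PP^1_{k[[s]]}\to X$ sends the generic point of the special fiber to the generic point of $X$. It therefore induces a $k_1(t)$-homomorphism $E\to A$, which is $f\mapsto f+s\,v(f)$ modulo $s^2$. Extend it $K_1$-linearly to $E\otimes_{k_1(t)}K_1$, and let $w'$ be the image of $w$. Then $b'\equiv b+s\tau$. Finally, $\hgt b_j$ and $\hgt b_j'$ are the degrees of $(\phi_ju')^*\cO(1)$ on the two fibers of $\PP^1_{k[[s]]}$, so they are equal.
\end{proof}

\section{Differential equations for sums of powers}\label{s.ode}

In this section and the next, $D$ is the set \eqref{e.D}, and
\[
\alpha=n(n+1)^2.
\]
An \emph{operator with coefficients in} a space $V$ is an expression $\sum_{j=0}^n\lambda_j\partial^j$ with all $\lambda_j\in V$.

\begin{proposition}\label{p.ode}
For every $H\ge0$ there is an integer $M(H)=\alpha H/N+O(1)$ such that each $b\in D$ of height $\le H$ is annihilated by a non-zero operator with coefficients in $L_{M(H)}$.
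\end{proposition}

\begin{proof}
We may assume that $b\ne0$. After eliminating $k$-linear relations among the summands and renumbering, we have $b=z_1+\dots+z_\ell$, where $\ell\le n$, the $z_i$ are linearly independent over $k$, and $z_i\in k^*a_iy_i^N$ with $y_i\in K^*$.

Let $P$ be the least common upper bound of the polar divisors of the $y_i$. Let $S$ be the reduced divisor consisting of the poles of $t$ and of the zeros and poles of the $y_i$ and the $a_i$. Set $R=S+\gamma P_\infty$. Then
\begin{equation}\label{e.R}
\deg R\le(n+1)\deg P+O(1).
\end{equation}
The derivation $\partial$ preserves regularity away from $S$. At a point of $S$ it lowers the order of a function by at most the multiplicity of $R$. Hence
\[
\partial^jz_i/z_i\in\cL(jR)\qquad\text{and}\qquad\partial^jb\in\cL\bigl((b)_\infty+jR\bigr).
\]

We first bound $\deg P$. Set $\kappa=\ell(\ell-1)/2$. The determinant
\[
\Delta=\det(\partial^jz_i/z_i)_{0\le j<\ell,\ 1\le i\le\ell}
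\]
lies in $\cL(\kappa R)$, and it is non-zero by the Wronskian criterion. Apply Cramer's rule to the equations $\partial^jb=\sum_i(\partial^jz_i/z_i)\,z_i$, for $0\le j<\ell$. The cofactors of row $j$ lie in $\cL((\kappa-j)R)$, so $\Delta z_i\in\cL((b)_\infty+\kappa R)$. In other words, $z_i\in\cL(B)$ for the effective divisor
\[
B=(b)_\infty+(\kappa R+\dv\Delta).
\]
Therefore $NP\le B+\sum_i(a_i)_0$, and by \eqref{e.height} and \eqref{e.R},
\[
N\deg P\le\nu H+\tfrac12(n^3-n)\deg P+O(1).
\]
Since $N\ge n^3$, we obtain $\deg P\le2\nu H/N+O(1)$.

Now consider the operator which sends $f$ to the Wronskian of $z_1,\dots,z_\ell,f$ with respect to $\partial$, divided by $z_1\cdots z_\ell$. It annihilates $b$, and its leading coefficient is $\Delta\neq0$. Its coefficients lie in $\cL(R')$, where $R'=\frac12n(n+1)R$. By the above,
\[
\deg R'\le\nu\alpha H/N+O(1).
\]
By Riemann--Roch, $\cL(MP_\infty-R')\ne0$ for an integer $M=\alpha H/N+O(1)$ independent of $b$. Multiplying the operator by a non-zero element of this space completes the proof.
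\end{proof}

The next corollary is the only place where we use the largeness of $k$. By \cite[Proposition 1.1]{Pop}, a large field $k$ is existentially closed in $k((s))$. That is, every finitely generated $k$-subalgebra of $k((s))$ admits a $k$-homomorphism to $k$.

\begin{corollary}\label{c.ode}
Let $W$ be an affine $K$-scheme of finite type and $\pi\colon W\to\Aff^1$ a morphism such that $\pi(W(K))\subset D$. Then every $b'\in\pi(W(K'))$ of height $\le H$ is annihilated by a non-zero operator with coefficients in $L_{M(H)}\otimes_kk((s))$.
\end{corollary}

\begin{proof}
Write $b'=\pi(w')$ and assume the contrary. Then the elements $\lambda\,\partial^jb'$, where $0\le j\le n$ and $\lambda$ runs through a basis of $L_{M(H)}$, are linearly independent over $k((s))$. After writing their coordinates over a common monic denominator, we can express this as the non-vanishing of a minor.

Choose a finitely generated $k$-subalgebra of $k((s))$ that contains the inverse of this minor and the coefficients of all the rational functions of $t$ involved, including the coordinates of the entries of $w'$, written with monic denominators. A homomorphism from this algebra to $k$ specializes $w'$ to a point of $W(K)$. It specializes $b'$ to an element $b''\in D$ of height $\le H$. Since specialization commutes with $\partial$, the elements $\lambda\,\partial^jb''$ are linearly independent over $k$. This contradicts Proposition~\ref{p.ode}.
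\end{proof}

\section{Tangent vectors at a generic sum}\label{s.generic}

Let $d$ be a large multiple of $n$. Fix a basis of $L_d$ consisting of elements of $k_0(C)$. Choose $x_1,\dots,x_n\in L_d$ whose coefficients in this basis are algebraically independent over $k_0$, and set
\[
z_i=a_ix_i^N,\qquad b=z_1+\dots+z_n.
\]
By \eqref{e.coord} we have $\hgt b\le H$ for some $H=Nd+O(1)$. Put
\[
M=M(H)=\alpha d+O(1)\qquad\text{and}\qquad m=(n+1)(\alpha+1)d.
\]
We will study the $K$-linear map
\[
\Phi\colon K^n\to K,\qquad\Phi(\theta)=\sum_{i=1}^na_ix_i^{N-n}\theta_i.
\]

\begin{lemma}\label{l.injective}
For large $d$, the map $\Phi$ is injective on $(L_{3m})^n$.
\end{lemma}

\begin{proof}
The restriction of $\Phi$ to $(L_{3m})^n$ is given by a matrix whose entries are polynomials over $k_0$ in the coefficients of the $x_i$. So it suffices to prove injectivity for one special choice of the $x_i\in L_d$. Take $x_i=t^{(i-1)d/n}$, and set $d'=(N-n)d/n$. Then
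\[
\Phi(\theta)=\sum_it^{(i-1)d'}a_i\theta_i.
\]
By \eqref{e.coord}, the coordinates of $q_0a_i\theta_i$ are polynomials of degree $\le3m+O(1)$. Since
\[
3n(n+1)(\alpha+1)+n=3n^2(n+1)^3+3n^2+4n<3(n+1)^5\le N,
\]
this degree is less than $d'$ for large $d$. Thus different summands involve disjoint sets of powers of $t$, and $\Phi(\theta)=0$ implies $\theta=0$.
\end{proof}

\begin{definition}
An element $\tau\in K$ is \emph{admissible} if $q\tau=\Phi(\theta)$ for some non-zero $q\in L_m$ and some $\theta\in(L_m)^n$. In this case we set $\psi(\tau)=\theta/q\in K^n$.
\end{definition}

\begin{lemma}\label{l.psi}
For large $d$, the vector $\psi(\tau)$ depends only on $\tau$. The identities
\[
\psi(c\tau)=c\psi(\tau),\qquad\psi(\tau+\tau')=\psi(\tau)+\psi(\tau'),\qquad\psi(t\tau)=t\psi(\tau),
\]
where $c\in k$, hold whenever all the arguments are admissible.
\end{lemma}

\begin{proof}
In each case we are comparing two vectors with the same image under $\Phi$. After we clear at most three denominators, their difference lies in $(L_{3m})^n$. Now apply Lemma~\ref{l.injective}.
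\end{proof}

\begin{example}\label{ex.delta}
Let $\delta\in\Der(k/k_0)$. Then $\delta b=\sum Na_ix_i^{N-1}\delta x_i$, and $x_i^{n-1}\delta x_i\in L_{nd}$. So $\delta b$ is admissible, with $q=1$, and
\[
\psi(\delta b)=\bigl(Nx_1^{n-1}\delta x_1,\dots,Nx_n^{n-1}\delta x_n\bigr).
\]
\end{example}

We say that $\tau\in K$ is \emph{tangent} if some $b'\in A$ with $b'\equiv b+s\tau\pmod{s^2}$ is annihilated by a non-zero operator with coefficients in $L_M\otimes_kk((s))$.

\begin{proposition}\label{p.tangent}
Let $d$ be large. If $\tau,t\tau,\dots,t^n\tau$ are all tangent, then $\tau$ is admissible.
\end{proposition}

\begin{proof}
By induction on $j$ we have $\partial^jz_i\in a_ix_i^{N-j}L_{jd+O(1)}$ for $j\le n$. Hence every operator $\Gamma$ with coefficients in $L_M$ satisfies
\begin{equation}\label{e.Gamma}
\Gamma z_i\in a_ix_i^{N-n}L_{M_1},\qquad\text{where } M_1=M+nd+O(1)\le m.
\end{equation}
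By Lemma~\ref{l.injective} the $z_i$ are linearly independent over $k$. Let $\Lambda\in K[\partial]$ be the monic operator of order $n$ that annihilates them. Any operator of order $\le n$ annihilating all the $z_i$ is a $K$-multiple of $\Lambda$.

Let $\sigma$ be tangent. After scaling by a power of $s$, we can write the corresponding operator as $\Gamma_0+s\Gamma_1+\cdots$, where the $\Gamma_j$ have coefficients in $L_M$ and $\Gamma_0\ne0$. Reducing modulo $s^2$ gives
\[
\Gamma_0b=0\qquad\text{and}\qquad\Gamma_0\sigma=-\Gamma_1b.
\]
By \eqref{e.Gamma} and Lemma~\ref{l.injective}, the first equation forces $\Gamma_0z_i=0$ for every $i$. So $\Gamma_0=\lambda\Lambda$, where $0\ne\lambda\in L_M$ is the leading coefficient of $\Gamma_0$. The second equation and \eqref{e.Gamma} now give
\begin{equation}\label{e.linearized}
\lambda\,\Lambda(\sigma)\in\Phi\bigl((L_{M_1})^n\bigr).
\end{equation}

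Let $\lambda_j$ be the element obtained in this way from $\sigma=t^j\tau$. Since $\partial t=g$, the $n$-fold commutator of $\Lambda$ with $t$ is multiplication by $n!\,g^n$. That is,
\[
n!\,g^n\tau=\sum_{j=0}^n\binom nj(-t)^{n-j}\Lambda(t^j\tau).
\]
Multiply this identity by $\lambda_0\cdots\lambda_n$ and apply \eqref{e.linearized}. We obtain $q\tau=\Phi(\theta)$, where $q=n!\,g^n\lambda_0\cdots\lambda_n$. Both $q$ and the entries of $\theta$ lie in $L_{(n+1)M+nd+O(1)}$. Since $(n+1)M+nd=m-d+O(1)$, this space is contained in $L_m$ for large $d$.
\end{proof}

\section{The existential rank of sums of powers}\label{s.proof}

Both theorems of the Introduction will follow from the next result. Let $D=D_1\times\dots\times D_r$ be as in Theorem~\ref{t.product}. In this section we write $n=n_1+\dots+n_r$, and we make the choices of \S\ref{s.rank} for all the factors at once.

\begin{theorem}\label{t.cover}
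Let $e,\mu\ge0$. Suppose that for every $b\in D$ there exist a field $k_0\subset k_1\subset k$ with $\trdeg_{k_0}k_1\le\mu$, an affine $K_1$-scheme $W$ of finite type with $\dim W\le e$, and a $K_1$-morphism $\pi\colon W\to\Aff^r$, such that
\[
b\in\pi(W(K))\subset D.
\]
Then $e\ge n$.
\end{theorem}

\begin{proof}
Let $d$ be a large common multiple of the $n_j$. Since $\trdeg_{k_0}k=\infty$, we can choose $x\in(L_d)^n$ whose coefficients are algebraically independent over $k_0$. Split $x$ into blocks of lengths $n_1,\dots,n_r$, and let $b=(b_1,\dots,b_r)\in D$ be the corresponding tuple of sums. The results of \S\ref{s.generic} apply to each $b_j$.

Choose $k_1$, $W$ and $\pi$ for this $b$, and let $T=\sum_{i\le\rho}k[t]_{\le e_i}\xi_i$, with $\rho\le\nu e$, be the space given by Theorem~\ref{t.deform}. By part (b) of that theorem and Corollary~\ref{c.ode}, every entry of every element of $T$ is tangent.

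Set
\[
T'=\sum_{i\,:\,e_i\ge n}k[t]_{\le e_i-n}\,\xi_i.
\]
This subspace has codimension $\le n\nu e$ in $T$, and $t^jT'\subset T$ for $0\le j\le n$. By Proposition~\ref{p.tangent}, the entries of every element of $T'$ are admissible. Applying $\psi$ entry by entry, we obtain a map $\psi\colon T'\to K^n$. By Lemma~\ref{l.psi} this map is $k$-linear, and $\psi(t^j\xi_i)=t^j\psi(\xi_i)$ for $0\le j\le e_i-n$. Hence $\psi(T')$ lies in a $k(t)$-subspace of $K^n$ of dimension $\le\nu e$.

Now consider the $k$-vector spaces
\[
U=\{\delta x:\delta\in\Der(k/k_1)\},\qquad U'=\{\delta x:\delta\in\Der(k/k_1),\ \delta b\in T'\}.
\]
In characteristic $0$, the dimension of $U$ is the transcendence degree over $k_1$ of the coefficients of $x$. So $U$ has codimension $\le\mu$ in $(L_d)^n$. By Theorem~\ref{t.deform}(a), the linear map $\delta x\mapsto\delta b$ sends $U$ into $T$. Hence $U'$ has codimension $\le n\nu e$ in $U$. By Riemann--Roch,
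\begin{equation}\label{e.lower}
\dim_kU'\ge n\nu d-\mu-n\nu e-O(1).
\end{equation}

On the other hand, by Example~\ref{ex.delta}, the vector $\psi(\delta b)$ is obtained from $\delta x$ by an invertible diagonal matrix over $K$ which does not depend on $\delta$. Therefore $U'$ is contained in a $k(t)$-subspace $V\subset K^n=k(t)^{n\nu}$ of dimension $\le\nu e$. Some projection onto at most $\nu e$ of the $n\nu$ coordinates is injective on $V$. By \eqref{e.coord},
\begin{equation}\label{e.upper}
\dim_kU'\le\dim_k\bigl(V\cap(L_d)^n\bigr)\le\nu e\,(d+O(1)).
\end{equation}

The implied constants do not depend on $d$, $k_1$ or $W$. Comparing \eqref{e.lower} with \eqref{e.upper} and letting $d\to\infty$, we conclude that $e\ge n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.product}]
Suppose that $D$ is defined as in \eqref{e.free}, with $m\ge1$ unknowns in $K$. Take $k_0$ finitely generated over $\QQ$ and so large that $k_0(C)$ contains the coefficients of $\varphi$. For each $c\in Z$, the formula $\exists y\,\varphi(b,c,y)$ defines a subset of $D$, and these subsets cover $D$. By Lemma~\ref{l.present}, the hypothesis of Theorem~\ref{t.cover} holds with $k_1=k_0(c)$ and $e=r+m-1$. Thus $m\ge n-r+1$. Since $n-r+1\ge2$, adding a dummy unknown also rules out $m=0$. This proves that
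\[
\rk D\ge\rk^\circ D\ge n-r+1.
\]

For $r=1$ the opposite inequality is clear from \eqref{e.D}. For general $r$ it follows by induction from \eqref{e.DDF}, because $D$ is the intersection of the preimages of the $D_j$ in $K^r$.

Finally, suppose that $r=1$, that $k$ is uncountable, and that $D$ is a countable union of sets of rank $\le n-1$. All these sets are defined over $k_0(C)$ for a single countable field $k_0$, and $\trdeg_{k_0}k=\infty$. By Lemma~\ref{l.present}, Theorem~\ref{t.cover} applies with $\mu=0$ and $e=n-1$, which is a contradiction.
\end{proof}

\begin{example}
The following examples show that Theorem~\ref{t.main} requires (a) some lower bound on $N$ and (b) some restriction on the characteristic.

\smallskip
(a) Let $k=\CC$ and $2\le N\le n$. The identity
\[
N^2b=\sum_{\zeta^N=1}\zeta^{-1}(1+\zeta b)^N
\]
shows that every $b\in K$ is a sum of $n$ $N$-th powers. So this set has rank $0$.

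\smallskip
(b) In characteristic $p$, if $N$ is a power of $p$, then every sum of $N$-th powers is an $N$-th power. So this set has rank $\le1$, however large $N$ is.
\end{example}

\begin{question}
Does Theorem~\ref{t.main} hold over $\overline{\QQ}(t)$, $\QQ(t)$ or $\CC(t_1,t_2)$? Over $\overline{\QQ}(t)$ the generic sums of \S\ref{s.generic} do not exist. For the other two fields the constant fields $\QQ$ and $\CC(t_1)$ are not large, so the proof of Corollary~\ref{c.ode} breaks down.
\end{question}

\end{document}
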